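\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\rtsp}{rtsp}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{exa}[thm]{Example}

\title{Risometries are decided in $n+1$ rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bradley-Williams and Halupczok proved that riso-triviality and the existence of risometries are definable conditions in spherically complete $1$-h-minimal fields of equi-characteristic $0$. We show that in dimension $n$, both conditions are expressed by explicit formulas depending only on $n$. A risometry exists if and only if the second player wins a back-and-forth game of $n+1$ rounds, and this number is optimal. The result needs no spherical completeness, allows maps into arbitrary sorts and risometries of any precision, and holds in the $T$-convex fields of all o-minimal theories, including exponential ones. We also show that the original definability theorems extend to finitely ramified $1$-h-minimal fields of mixed characteristic, and that they fail for general $1$-h-minimal theories of mixed characteristic.
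\end{abstract}

\maketitle

\section{Introduction}

A stratification of a singular set should record the directions along which the set looks the same. Bradley-Williams and Halupczok \cite{BWH} turned this requirement into a definition. They pass to a valued field $K$ and ask in which directions the set becomes translation invariant on a ball $B\subseteq K^n$ after applying a \emph{risometry}, i.e., a bijection $\phi\colon B\to B$ with
\[
|\phi(x)-\phi(y)-(x-y)|<|x-y|\qquad(x\ne y).
\]
Since $\phi$ is an arbitrary map, this condition is not visibly first-order. Their main results, the Riso-Triviality Theorem and the Riso-Equivalence Theorem \cite[Section~3.1]{BWH}, say that it is first-order nevertheless, and that so is the existence of a risometry between two definable maps. This is what makes their strata definable.

Those theorems assume that $K$ is spherically complete, $1$-h-minimal and of equi-characteristic $0$, and that the maps take values in the auxiliary sorts $\mathrm{RV}^{\mathrm{eq}}$. The defining formulas are built from a t-stratification of the given maps. In this paper we find formulas which do not depend on the maps, and we examine which of the assumptions are needed.

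\subsection{The game}

Let $\chi_1,\chi_2$ be maps on a ball $B\subseteq K^n$, and consider the following Ehrenfeucht--Fra\"iss\'e game. In round $i$, the first player chooses one of two points $a_i,a_i'\in B$, and the second player chooses the other. The second player wins if $a_i\mapsto a_i'$ is a well-defined map which satisfies the inequality above, and $\chi_1(a_i)=\chi_2(a_i')$ for all $i$. A risometry from $\chi_1$ to $\chi_2$ provides a winning strategy. Our main theorem is a converse: for definable maps in a tame field of residue characteristic $0$, \emph{a winning strategy for $n+1$ rounds yields a risometry}.

The reason is the following. If two winning moves cannot be part of the same risometry, then the difference of their displacements is an approximate period of the maps. In residue characteristic $0$, a period has infinitely many multiples, and tameness turns these into a whole line of periods at every smaller scale. Each such conflict thus costs one round and gains one direction, and there are only $n$ directions.

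\subsection{Relation to earlier work}

Risometries and t-stratifications are due to Halupczok \cite{Hal}. The existence of t-stratifications was extended to power-bounded $T$-convex fields in \cite{GR} and to $1$-h-minimal fields in \cite{CHR}. Monreal \cite{Mon} has recently shown that riso-stratifications of varieties are independent of the embedding; for constructibility he relies on \cite{BWH}. We know of no earlier strengthening of the two definability theorems.

We borrow several ideas from \cite{Hal,BWH}: normalizing risometries along a projection, inducting on the number of trivial directions, and gluing along the maximal balls on which that number increases. That periods force triviality is also used in \cite[Section~5.1]{BWH}. However, the proof of definability in \cite{BWH} rests on the finiteness of the set of most singular points and balls. This fails for $K$-valued maps such as the identity, and it fails in exponential structures (Example~\ref{exa:exp}). Exponential $T$-convex fields are moreover never spherically complete \cite{KKS}. As a substitute we use Freni's theorem \cite{Fre} that they are definably spherically complete.

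\subsection{Summary of the results}

Items (1)--(3) hold in every $1$-h-minimal field of equi-characteristic $0$ and in every $T$-convex field.
\begin{enumerate}
\item The game of $n+1$ rounds decides whether two definable maps are risometric (Theorem~\ref{thm:RET}). The field need not be spherically complete, and the maps may take values in any sort, including $K$. One may also prescribe the precision of the risometry by a definable ideal.
\item In the same generality, the riso-triviality space exists and is defined by an explicit formula (Theorem~\ref{thm:RTT}). Consequently, the shadow of \cite{BWH} is definable in every o-minimal field (Corollary~\ref{cor:shadow}).
\item For every $n$, the game of $n$ rounds is insufficient (Proposition~\ref{prop:sharp}).
\item It is suggested in \cite[Section~2.2]{BWH} that some version of the definability theorems holds in mixed characteristic. We prove them for finitely ramified fields (Theorem~\ref{thm:fin}) and show that they are false as stated for general $1$-h-minimal theories (Theorem~\ref{thm:no}).
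\end{enumerate}
In (4) we keep the assumption of spherical completeness and obtain no bound on a number of rounds. As in \cite{BWH}, the risometries are not claimed to be definable.

\subsection{Outline of the paper}

Section~\ref{sec:setting} introduces our tameness hypothesis and verifies it in the examples. The main theorems are stated and proved in Section~\ref{sec:main}. Section~\ref{sec:appl} contains the lower bound and the o-minimal application. Section~\ref{sec:mixed} treats mixed characteristic by different methods.

\section{Setting}\label{sec:setting}

\subsection{Notation and conventions}

Throughout, $K$ is a non-trivially valued field, possibly with extra structure. We write $\cO$, $\cM$, $k$ for its valuation ring, maximal ideal and residue field. The valuation $|\cdot|$ is written multiplicatively, and $K^n$ carries the maximum norm. ``Definable'' allows parameters and imaginary sorts. The dimension of a definable set is the largest $d$ such that some coordinate projection of it to $K^d$ has non-empty interior.

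A \emph{ball} in $K^n$ is a coset of $J^n$ for a non-zero $\cO$-submodule $J\subseteq K$. Open and closed balls are written $B_{<\sigma}(a)$ and $B_{\le\sigma}(a)$. We write $\rv(u)=\rv(v)$ if $u=v$ or $|u-v|<|u|$. A map $f$ is \emph{contracting} if $|f(x)-f(y)|<|x-y|$ for $x\ne y$.

The \emph{reduction} of a subspace $W\subseteq K^n$ is $\res(W\cap\cO^n)$. For $u\ne0$, the line $\dir(u)\subseteq k^n$ is the reduction of $Ku$. A linear map $\pi\colon K^n\to K^d$ with matrix over $\cO$ is \emph{adapted} to a subspace $V\subseteq k^n$ if its reduction restricts to an isomorphism $V\to k^d$. In that case $\dir(u)\not\subseteq V$ for all non-zero $u\in\ker\pi$.

\subsection{The main hypothesis}

\begin{hyp}\label{hyp}
$\TT$ is a theory of valued fields of residue characteristic $0$, all of whose models satisfy the following.
\begin{enumerate}
\item[(H1)] Every definable chain of open or closed balls in $K$ has non-empty intersection.
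\item[(H2)] Let $m\ge0$, and let $Y\subseteq\cO\times\cM^m$ be a definable set whose projection to $\cO$ meets infinitely many cosets of $\cM$. Then $Y$ contains the graph of a contracting map $C\to\cM^m$, for some coset $C$ of $\cM$.
\end{enumerate}
\end{hyp}

We will use the existence of t-stratifications in the following form; see \cite[Corollary~4.13 and Lemma~3.6]{Hal} and \cite[Lemma~5.5.4]{CHR}.

\begin{thm}\label{thm:tstrat}
Let $K$ be $1$-h-minimal of equi-characteristic $0$, let $X_1,\dots,X_l\subseteq K^N$ be definable over $A\subseteq K$, and let $0\le d\le N$. There is an $A$-definable set $S_{<d}$ of dimension less than $d$ with the following property. For each open or closed ball $D$ disjoint from $S_{<d}$, there are a $d$-dimensional subspace $W$ and a definable risometry $\phi$ of $D$ such that all $\phi^{-1}(X_i\cap D)$ are $W$-translation invariant in $D$. One can replace $W$ by any subspace with the same reduction. If $W=K^d\times\{0\}$ after a coordinate change in $\GL_N(\cO)$, then $\phi$ can be chosen to preserve the first $d$ coordinates.
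\end{thm}

For a complete o-minimal theory $T$ of real closed fields, $T_{\mathrm{convex}}$ is the theory of models of $T$ with a proper $T$-convex valuation ring \cite{DL}.

\begin{prop}\label{prop:exa}
Hypothesis~\ref{hyp} holds for every $1$-h-minimal theory of equi-characteristic $0$, and for every $T_{\mathrm{convex}}$.
\end{prop}

\begin{proof}
Property (H1) is \cite[Lemma~2.7.1]{CHR} in the first case and \cite[Theorem~3]{Fre} in the second. Let $Y$ be as in (H2).

In the $1$-h-minimal case, apply Theorem~\ref{thm:tstrat} with $d=1$ to $Y$ and the line $K\times\{0\}$. Since $S_{<1}$ is finite, it misses some ball $D=C\times\cM^m$ which meets $Y$. The line meets $D$, so the reduction of $W$ is $k\times\{0\}$. Take $W=K\times\{0\}$ and $\phi$ preserving the first coordinate. Then $\phi^{-1}(Y\cap D)$ contains a set $C\times\{y\}$, whose image under $\phi$ is the required graph.

The theory $T_{\mathrm{convex}}$ is weakly o-minimal \cite[(3.14)]{DL}. With parameters, it has definable Skolem functions, and its definable functions are piecewise definable in the o-minimal reduct \cite[(2.7), (2.8)]{Dri}. So $Y$ contains the graph of a map $f$, definable in that reduct, on an interval which meets infinitely many cosets of $\cM$. After shrinking, the interval still has this property and each coordinate $f_i$ is $C^1$ with monotone derivative. Choose $s_1<\dots<s_5$ in it with distinct residues. By the mean value theorem, $f_i'$ takes a value in $\cM$ both on $(s_1,s_2)$ and on $(s_4,s_5)$. By monotonicity, $f_i'(s_3+\cM)\subseteq\cM$. By the mean value theorem again, $f$ is contracting on $s_3+\cM$.
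\end{proof}

\subsection{Risometries and back-and-forth relations}

Fix a non-zero proper ideal $I\subseteq\cO$. For $u,v\in K^n$, write
\[
u\prec v\iff |u|\le|cv|\text{ for some }c\in I,\qquad u\approx v\iff u-v\prec v.
\]
Then $\approx$ is an equivalence relation, and $u\approx v$ implies $\rv(u)=\rv(v)$. The \emph{displacement} of a pair $p=(a,a')$ is $\delta(p)=a'-a$. Two pairs $p=(a,a')$ and $q=(b,b')$ are \emph{compatible} if $b'-a'\approx b-a$, that is, if $\delta(q)-\delta(p)\prec b-a$.

\begin{defn}
An \emph{$I$-risometry} is a bijection whose graph consists of mutually compatible pairs. Maps $\chi_1,\chi_2$ on a ball $B$ are \emph{$I$-risometric} if $\chi_1=\chi_2\circ\phi$ for an $I$-risometry $\phi$ of $B$. Given a subspace $W\subseteq K^n$, a map $\chi$ on $B$ is \emph{$(W,I)$-trivial} if it is $I$-risometric to a $W$-translation invariant map, which need not be definable. Sets are identified with their indicator functions.
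\end{defn}

The case $I=\cM$ is that of \cite{BWH}. There $\chi$ is called \emph{$V$-riso-trivial} if it is $(W,\cM)$-trivial for some $W$ with reduction $V$. The largest such $V$, if it exists, is the \emph{riso-triviality space} $\rtsp_B(\chi)$.

For general $I$, the second player wins the game of the introduction if the pairs $(a_i,a_i')$ are mutually compatible and $\chi_1(a_i)=\chi_2(a_i')$ for all $i$.

Let $\Omega$ be the disjoint union of two copies of $B$, and let $\chi$ be $\chi_1$ on the first copy and $\chi_2$ on the second. For $a\in\Omega$, the point $a+u$ and all balls around $a$ are taken in the copy of $a$. We compare two pairs only when their first entries lie in a common copy and their second entries lie in a common copy.

\begin{defn}
Define relations $E_i$ on $\Omega$ as follows. Put $a\,E_0\,a'$ if $\chi(a)=\chi(a')$. Put $a\,E_{i+1}\,a'$ if for every $u\in B-B$ there is $u'\approx u$ with $(a+u)\,E_i\,(a'+u')$, and likewise with $a$ and $a'$ exchanged. For a single map $\chi$ on $B$, we take $\chi_1=\chi_2=\chi$ and restrict to one copy.
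\end{defn}

By induction these are equivalence relations, and taking $u=0$ gives $E_{i+1}\subseteq E_i$.

\section{Definability of riso-triviality}\label{sec:main}

\subsection{Statement of the results}

In this section, $K$ is any model of a theory satisfying Hypothesis~\ref{hyp}. The ball $B\subseteq K^n$ (with $n\ge1$), the ideal $I$ and the maps $\chi,\chi_1,\chi_2$ on $B$ are definable. The maps may take values in any sort.

\begin{thm}[Riso-equivalence]\label{thm:RET}
The following are equivalent.
\begin{enumerate}
\item $\chi_1$ and $\chi_2$ are $I$-risometric.
\item The second player has a winning strategy in the game of $n+1$ rounds.
\item Every $E_n$-class meets both copies of $B$.
\end{enumerate}
\end{thm}

\begin{thm}[Riso-triviality]\label{thm:RTT}
Let $\Lambda$ be the set of those $v\in\cO^n$ such that for all $x\in B$ and all $c\in K$ with $c\cO^n\subseteq B-B$, the $E_n$-class of $x$ meets $x+cv+cI^n$. Here $I^n$ is the cartesian power. Then $\Lambda$ is an $\cO$-module containing $I^n$, and for every subspace $W\subseteq K^n$,
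\[
\chi\text{ is $(W,I)$-trivial}\iff W\cap\cO^n\subseteq\Lambda .
\]
In particular, $\rtsp_B(\chi)$ exists, and it equals $\res(\Lambda)$ for $I=\cM$.
\end{thm}

For fixed $n$, each of these criteria is a single formula in the language of valued fields, with predicates for $B$, $I$ and $E_0$. So they hold uniformly in families and in all models, and they are unchanged under elementary extensions. By Proposition~\ref{prop:exa}, they contain the two definability theorems of \cite{BWH}.

\subsection{Basic properties of periods}

We translate so that $0\in B$. A \emph{scale} is a value $\sigma=|u|$ with $0\ne u\in B$. For $a\in\Omega$ put
\[
D_\sigma=\{u\in B: |cu|<\sigma\text{ for all }c\in I\},\qquad D_\sigma(a)=a+D_\sigma .
\]
The set $D_\sigma$ is a ball containing $B_{\le\sigma}(0)$. We will constantly use the following, for $v\in B$:
\begin{equation}\label{eq:D}
\begin{aligned}
&\text{if }v\in D_\sigma\text{ and }u\prec v,\text{ then }|u|<\sigma;\\
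&\text{if }v\notin D_\sigma\text{ and }|u|\le\sigma,\text{ then }u\prec v.
\end{aligned}
\end{equation}

\begin{defn}
The \emph{$\sigma$-block} of a pair $p=(a,a')$ is
\[
N_\sigma(p)=\{(a+u,\,a'+u+t): u\in D_\sigma,\ |t|<\sigma\}.
\]
Its \emph{source} is $D_\sigma(a)$ and its \emph{target} is $D_\sigma(a')$. A block $N$ is \emph{$i$-full} if $E_i\cap N$ projects onto both source and target. It is \emph{$i$-stable} if for every $q\in E_i\cap N$, the pairs in $E_i\cap N$ which are compatible with $q$ project onto both source and target.

An \emph{$i$-period} at $(a,\sigma)$ is a vector $u$ with $|u|\le\sigma$ such that $N_\sigma(a,a+u)$ is $i$-full. Let $V_i(a,\sigma)\subseteq k^n$ be the span of the lines $\dir(u)$, for the $i$-periods $u$ with $|u|=\sigma$.
\end{defn}

The $\sigma$-blocks partition $\Omega^2$.

\begin{lem}\label{lem:basic}
Let $p=(a,a')$.
\begin{enumerate}
\item If $p\in E_{i+1}$, then $N_\sigma(p)$ is $i$-full.
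\item The $i$-periods at $(a,\sigma)$ form a group, which depends on $a$ only through $D_\sigma(a)$. If $N_\sigma(p)$ is $i$-full, they are also the $i$-periods at $(a',\sigma)$.
\item Let $p$ and $q=(b,b')$ be incompatible pairs in $E_{i+1}$. Put $t=\delta(q)-\delta(p)$ and $\tau=|t|$. Then $b\in D_\tau(a)$, $b'\in D_\tau(a')$, and $t$ is an $i$-period at $(a,\tau)$.
\item If $p\in E_{i+1}$ and $N_\sigma(p)$ is $i$-stable, then $E_i\cap N_\sigma(p)\subseteq E_{i+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the first line of \eqref{eq:D}. Since $E_i$ is an equivalence relation, inverses and composites of $i$-full $\sigma$-blocks are $i$-full. This gives (2).

In (3), we have $t\not\prec b-a$, so $t\ne0$ and $b-a\in D_\tau$ by \eqref{eq:D}. Hence also $b'-a'=b-a+t\in D_\tau$. Thus $N_\tau(q)$ and $N_\tau(p)$ are $i$-full and have the same source and target. Compose the first with the inverse of the second.

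For (4), let $q=(b,b')\in E_i\cap N_\sigma(p)$ and let $x$ lie in the copy of $b$. By symmetry it suffices to find $r=(x,x')\in E_i$ compatible with $q$. If $x\in D_\sigma(a)$, use stability. Otherwise choose $r$ compatible with $p$. Then $\delta(p)-\delta(q)\prec x-a$ by \eqref{eq:D}, and $|x-a|=|x-b|$. So $r$ is compatible with $q$.
\end{proof}

\begin{lem}\label{lem:persist}
If $\tau<\sigma$ and $x\in D_\sigma(a)$, then $V_{i+1}(a,\sigma)\subseteq V_i(x,\tau)$.
\end{lem}

\begin{proof}
Let $u$ be an $(i+1)$-period at $(a,\sigma)$ with $|u|=\sigma$, and let $y\in D_\sigma(a)$. The $E_{i+1}$-class $Y$ of $y$ meets all the balls $B_{<\sigma}(y+ju)$, $j\in\mathbb Z$. These are distinct because $k$ has characteristic $0$. Translate by $-y$, rescale, and apply a matrix in $\GL_n(\cO)$, so that $u$ becomes the first basis vector. In these coordinates (H2) applies. In the original ones, it gives $y_*\in Y$ such that for each non-zero $c\in\cM$ there is $z_*\in Y$ with $\rv(z_*-y_*)=\rv(cu)$.

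Since $y_*\,E_{i+1}\,y$, there is $z\,E_i\,z_*$ with $z-y\approx z_*-y_*$. Then $z\,E_i\,y$ and $|z-y-cu|<|cu|$. Choose $c$ with $|cu|=\tau$, and apply this to $\pm c$ and to all $y\in D_\tau(x)$. It follows that $cu$ is an $i$-period at $(x,\tau)$.
\end{proof}

We say that a set \emph{splits} a ball if it meets the ball without containing it.

\begin{lem}\label{lem:grid}
A definable set $X\subseteq\cO^d$, $d\ge1$, splits at most $CL^{d-1}$ of the balls $j+\cM^d$ with $j\in\{1,\dots,L\}^d$. The constant $C$ is independent of $L$ and uniform in definable families.
\end{lem}

\begin{proof}
Let $d=1$. The set of those points of $X$ whose coset is split contains no coset of $\cM$. By (H2) with $m=0$, only finitely many cosets are split. Compactness gives uniformity.

Let $d>1$. For each $j'\in\{1,\dots,L\}^{d-1}$, intersect $X$ and its complement with $\cO\times(j'+\cM^{d-1})$, and project both sets to $\cO$. These two projections split boundedly many cosets. So for all but $O(L^{d-1})$ of the split balls $(j_1,j')+\cM^d$, both projections contain the integer $j_1$. For these balls, the fiber of $X$ over $j_1$ splits $j'+\cM^{d-1}$. Apply induction to the $L$ fibers.
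\end{proof}

\begin{lem}\label{lem:slice}
Let $\pi$ be adapted to $V_i(a,\sigma)$ and let $b_1,\dots,b_l\in B_{<\sigma}(a)$. Then there are $b'_\nu\,E_i\,b_\nu$ which lie in a common open ball of radius $\sigma$ inside $D_\sigma(a)$ and satisfy $\pi b_1'=\dots=\pi b_l'$.
\end{lem}

\begin{proof}
We may assume $d=\dim V_i(a,\sigma)\ge1$. Choose $i$-periods $u_1,\dots,u_d$ of norm $\sigma$ with independent directions, and put $U=B_{<\sigma}(a)+\sum_\mu\cO u_\mu$. Identify $\pi(U)$ with $\cO^d$, using the origin $\pi a$ and the basis $\pi u_\mu$. For $j\in\mathbb Z^d$, the part of $U$ over $j+\cM^d$ is $B_{<\sigma}(a+\sum j_\mu u_\mu)$, and it meets the $E_i$-class $Y_\nu$ of each $b_\nu$. By Lemma~\ref{lem:grid} with $L$ large, one of the balls $j+\cM^d$ is contained in all the sets $\pi(Y_\nu\cap U)$. Choose the $b_\nu'$ over one of its points.
\end{proof}

\subsection{Stabilization of the relations}

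\begin{prop}\label{prop:key}
Let $0\le e\le n$ and suppose that $\dim V_e(a,\sigma)\ge n-e$.
\begin{enumerate}
\item[(A$_e$)] Let $\pi\colon K^n\to K^d$ be a linear map over $\cO$ whose reduction maps $V_e(a,\sigma)$ onto $k^d$. For every $w\in B_{<\sigma}(a)$ there is $b\in B_{<\sigma}(a)$ with $b\,E_e\,a$ and $\pi b=\pi w$.
\item[(B$_e$)] Every $e$-full $\sigma$-block with source $D_\sigma(a)$ is $e$-stable.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $e$. Put $V=V_e(a,\sigma)$ and fix $\pi$ adapted to $V$. In (A$_e$), this is achieved by adding coordinates to the given map.

For $e\ge1$, $x\in D_\sigma(a)$ and $\tau<\sigma$, Lemma~\ref{lem:persist} gives $V\subseteq V_{e-1}(x,\tau)$. Call $x$ \emph{$\tau$-soft} if this inclusion is strict. The induction hypothesis then applies at $(x,\tau)$. Lemma~\ref{lem:basic} yields three facts, the last one by means of (B$_{e-1}$).
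\begin{enumerate}
\item[(S1)] Within $D_\sigma(a)$, being $\tau$-soft is invariant under $E_e$ and under translation by $D_\tau$.
\item[(S2)] Let $p,q\in E_e$ be incompatible, with first entries in $D_\sigma(a)$. If $t=\delta(q)-\delta(p)$ lies in $\ker\pi$ and $|t|<\sigma$, then $e\ge1$ and the first entry of $p$ is $|t|$-soft.
\item[(S3)] If $p\in E_e$ has a $\tau$-soft first entry, then $E_{e-1}\cap N_\tau(p)\subseteq E_e$.
\end{enumerate}

\medskip
\emph{Proof of} (A$_e$). Put $\Sigma=\{b\in B_{<\sigma}(a):\pi b=\pi w\}$, and suppose that no point of $\Sigma$ is $E_e$-equivalent to $a$. A \emph{witness} for $b\in\Sigma$ consists of points $b',a'\in D_\sigma(a)$ with
\[
b'\,E_e\,b,\qquad a'\,E_e\,a,\qquad |a'-b'|<\sigma,\qquad \pi a'=\pi b'.
\]
Witnesses exist by Lemma~\ref{lem:slice}, and our supposition forces $a'\ne b'$. For $e=0$ the map $\pi$ is injective, so this is already a contradiction. Let $e\ge1$.

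\emph{Step 1: If $b',a'$ is a witness for $b$ and $|a'-b'|\le\tau<\sigma$, then $b$ is not $\tau$-soft.}
Suppose that it is. The block $N_\tau(b,b')$ is $(e-1)$-full, and $a'$ lies in its target. So there is $x\,E_{e-1}\,a'$ in $B_{<\tau}(b+a'-b')$. The point $b+a'-b'$ lies in $\Sigma$. By (A$_{e-1}$) at $(x,\tau)$, we can therefore choose $x$ in $\Sigma$. Now (S3) gives $x\,E_e\,a'\,E_e\,a$, contrary to our supposition.

\emph{Step 2: $\rv(a'-b')$ depends only on $b$.}
Let $b'',a''$ be another witness and put $t=(a''-b'')-(a'-b')$. Then $t\in\ker\pi$ and $|t|<\sigma$. If $|t|\ge|a'-b'|$, the pairs $(b',b'')$ and $(a',a'')$ of $E_e$ are incompatible. By (S2) and (S1), $b$ is then $|t|$-soft, contradicting Step~1.

We obtain a definable family of balls
\[
\beta(b)=B_{<|a'-b'|}(b+a'-b')\qquad(b\in\Sigma).
\]
Each of them meets $\Sigma$, and $b\notin\beta(b)$.

\emph{Step 3: These balls form a chain.}
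Given $b_1,b_2\in\Sigma$, Lemma~\ref{lem:slice} provides witnesses $b_1',a'$ and $b_2',a'$ with the same $a'$. The centers of $\beta(b_1)$ and $\beta(b_2)$ differ by $t=(b_2'-b_2)-(b_1'-b_1)$, where $t\in\ker\pi$ and $|t|<\sigma$. If the balls are disjoint, then
\[
|t|\ge\max(|a'-b_1'|,|a'-b_2'|)\ge|b_1'-b_2'|
\]
and $t\ne0$. So $(b_1,b_1')$ and $(b_2,b_2')$ are incompatible. By (S2), $b_1$ is $|t|$-soft, contradicting Step~1.

Apply (H1) in each coordinate of an $\cO$-basis of $\ker\pi\cap\cO^n$. This gives $b_*\in\Sigma$ lying in all the $\beta(b)$. In particular $b_*\in\beta(b_*)$, a contradiction.

\medskip
\emph{Proof of} (B$_e$). Let $N$ be the block. We have $V_e(\cdot,\sigma)=V$ throughout its source and target, so the two sides are symmetric. Let $q\in E_e\cap N$ and let $x$ lie in the source. By fullness there is $r=(x,x')\in E_e\cap N$. By (A$_e$) at $x'$, with $w=x+\delta(q)$, we may assume that $t=\delta(r)-\delta(q)$ lies in $\ker\pi$.

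If $r$ is compatible with $q$, we are done. Otherwise the first entry of $q$ is $|t|$-soft by (S2), and $x$ lies in the source of $N_{|t|}(q)$. Since $q\in E_e$, there is $r'=(x,x'')\in E_{e-1}$ compatible with $q$. It lies in $N_{|t|}(q)\subseteq N$ by \eqref{eq:D}, and hence in $E_e$ by (S3).
\end{proof}

\begin{cor}\label{cor:stable}
If every $E_n$-class meets both copies of $B$, then $E_n=E_{n+1}$.
\end{cor}

\begin{proof}
Let $q=(b,b')\in E_n$ and let $x$ lie in the copy of $b$. We need a pair $(x,x')\in E_n$ compatible with $q$. By assumption there is $r=(x,x')\in E_n$ with $x'$ in the copy of $b'$. Suppose that $r$ is incompatible with $q$, and put $\tau=|\delta(r)-\delta(q)|$. By Lemma~\ref{lem:basic}(3), $x\in D_\tau(b)$ and $V_{n-1}(b,\tau)\ne0$. By (B$_{n-1}$) and Lemma~\ref{lem:basic}(1),(4), we get $E_{n-1}\cap N_\tau(q)\subseteq E_n$. Since $q\in E_n$, some $(x,x'')\in E_{n-1}$ is compatible with $q$. This pair lies in $N_\tau(q)$, hence in $E_n$.
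\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:RET}]
Clearly (1) implies (2). By induction on $i$, if the second player can survive $i$ more rounds after the pair $p$ has been played, then $p\in E_i$. So (2) implies (3).

Assume (3). Write $E=E_n=E_{n+1}$ and $V(x,\sigma)=V_n(x,\sigma)$. By Lemmas~\ref{lem:basic} and~\ref{lem:persist}, $V(x,\sigma)$ is $E$-invariant, is constant on $D_\sigma(x)$, and can only grow when $\sigma$ decreases. Moreover, (A$_n$) applies at every point and scale.

For a non-empty downward closed set $J$ of scales, put
\[
D_J(a)=\bigcup_{\sigma\in J}D_\sigma(a),\qquad N_J(p)=\bigcup_{\sigma\in J}N_\sigma(p),\qquad V(a,J)=\bigcap_{\sigma\in J}V(a,\sigma).
\]
The last space equals $V(a,\sigma)$ for all large enough $\sigma\in J$.

\emph{Claim: For $p=(a,a')\in E$, there is an $I$-risometry $D_J(a)\to D_J(a')$ with graph in $E\cap N_J(p)$.}

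This gives (1) when $J$ consists of all scales and $a,a'$ lie in different copies. We prove it by downward induction on the dimension of $V=V(a,J)$. For all $x\in D_J(a)\cup D_J(a')$ and $\tau\in J$, we have $V\subseteq V(x,\tau)$. Choose $\pi$ adapted to $V$ and put
\[
G=\{q\in E\cap N_J(p):\pi\delta(q)=\pi\delta(p)\}.
\]
By Lemma~\ref{lem:basic}(1) and (A$_n$), $G$ projects onto $D_J(a)$ and onto $D_J(a')$.

For $x$ in either of these balls, the set $J(x)=\{\tau\in J:V(x,\tau)\ne V\}$ is downward closed. Let the \emph{cell} $Q(x)$ be $D_{J(x)}(x)$, or $\{x\}$ if $J(x)$ is empty. If $y\in D_\tau(x)$ with $\tau\in J(x)$, then $V(y,\cdot)$ and $V(x,\cdot)$ agree from $\tau$ upwards, so $J(y)=J(x)$. Hence the cells partition each of the two balls. Also $J(x)=J(x')$ for $(x,x')\in G$.

Let $q=(x,x')$ and $r=(y,y')$ lie in $G$. If they are compatible, then $|x-y|=|x'-y'|$. If they are not, then $t=\delta(r)-\delta(q)$ lies in $\ker\pi$. In that case Lemma~\ref{lem:basic}(3) gives $|t|\in J(x)$, $y\in Q(x)$ and $y'\in Q(x')$. It follows that $G$ induces a bijection between the two sets of cells, and that pairs of $G$ over different cells are compatible.

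Choose one pair $q=(x,x')\in G$ over each cell. If $J(x)$ is empty, send $x$ to $x'$. Otherwise $V(x,J(x))\supsetneq V$, and induction gives an $I$-risometry $Q(x)\to Q(x')$ with graph in $E\cap N_{J(x)}(q)$. The union $\phi$ of these maps is a bijection with graph in $E\cap N_J(p)$.

It remains to compare different cells $Q(x),Q(y)$, with chosen pairs $q,r$. On $Q(x)$, the displacement of $\phi$ differs from $\delta(q)$ by vectors of norm less than some $\tau\in J(x)$, or by $0$. Since $y-x\notin D_\tau$, these vectors are $\prec y-x$ by \eqref{eq:D}. The same holds on $Q(y)$. Finally $\delta(r)-\delta(q)\prec y-x$, and all distances between the two cells equal $|y-x|$. So $\phi$ is an $I$-risometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RTT}]
By Corollary~\ref{cor:stable} with $\chi_1=\chi_2$, we have $E:=E_n=E_{n+1}$. The set $\Lambda$ contains $I^n$ and is closed under scalars from $\cO$. It is closed under sums because $E$ is transitive.

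Suppose that $\chi\circ\phi$ is $W$-translation invariant for an $I$-risometry $\phi$. For $w\in W\cap B$, the map $\theta(x)=\phi(\phi^{-1}(x)+w)$ is an $I$-risometry preserving $\chi$. Hence $\theta(x)\,E\,x$. As $\theta(x)-x\approx w$, we get $W\cap\cO^n\subseteq\Lambda$.

Conversely, assume $W\cap\cO^n\subseteq\Lambda$. After a coordinate change in $\GL_n(\cO)$, we have $W=K^d\times\{0\}$. Write $x_W$ for the coordinate projection of $x$ to $W$. We first show:
\begin{equation}\label{eq:flow}
\text{for }x\in B,\ w\in W\cap B\text{ there is }x'\,E\,x\text{ with }x'-x\approx w\text{ and }(x'-x)_W=w.
\end{equation}
Without the last condition, this is the assumption. In particular, every $V_n(x,\sigma)$ contains the reduction of $W$. Choose $x_1\,E\,x$ with $\eta=x+w-x_1\prec w$. If $\eta\ne0$, choose $x_2\,E\,x_1$ with $x_2-x_1\approx\eta_W$. Then $|(x+w-x_2)_W|<|\eta|$. Now (A$_n$) at $(x_2,|\eta|)$ gives $x'\,E\,x_2$ with $(x'-x)_W=w$ and $|x'-x_1|\le|\eta|$. This proves \eqref{eq:flow}.

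The map $\chi_0(x)=\chi(x-x_W)$ is definable and $W$-translation invariant. Write $a\,R\,a'$ if $a_W=a'_W$ and $(a-a_W)\,E\,a'$. This implies $\chi_0(a)=\chi(a')$. By \eqref{eq:flow}, $R$ projects onto $B$ on both sides. We check that any $(a,a')\in R$ is compatible with a pair $(b,b')\in R$ having one prescribed entry.

Given $b$, write $b-a=w+f$ with $w\in W$ and $f_W=0$. Since $E=E_{n+1}$, there is $y\,E\,(b-b_W)$ with $y-a'\approx f$. Move $y$ by $w-(y-a')_W$ using \eqref{eq:flow}, and call the result $b'$. Then $b\,R\,b'$. Since $(y-a')_W\prec f$, we have $b'-a'\approx w+f$.

Given $b'$, write $b'-a'=w+f$ in the same way. Move $b'$ by $-w$ to get $y\,E\,b'$ with $y-a'-f\prec w$. Next choose $y_1\,E\,y$ with $y_1-(a-a_W)\approx y-a'$. Then $y_1-(a-a_W)-f\prec w+f$, and in particular $(y_1)_W\prec w+f$. Move $y_1$ by $-(y_1)_W$ to get $y_2$. The point $b=y_2+a_W+w$ satisfies $b\,R\,b'$ and $b-a\approx w+f$.

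By induction, $R$ is contained in every relation $E_i$ attached to $(\chi_0,\chi)$. By Theorem~\ref{thm:RET}, $\chi_0$ and $\chi$ are $I$-risometric.
\end{proof}

\section{Sharpness and o-minimal shadows}\label{sec:appl}

\subsection{The number of rounds}

\begin{prop}\label{prop:sharp}
Let $K$ have infinite residue field. For every $I$ and every $n\ge1$, there are sets $X_n,X_n'\subseteq K^n$, definable in the pure valued field, which are not $I$-risometric although the second player wins the game of $n$ rounds.
\end{prop}

\begin{proof}
Fix $0\ne\epsilon\in I$. Put $X_0=K^0$, $X_0'=\emptyset$ and
\[
X_n=(\cM\times\epsilon X_{n-1})\cup(\cO^\times\times\epsilon X'_{n-1}),\qquad
X'_n=(\cM\times\epsilon X'_{n-1})\cup(\cO^\times\times\epsilon X_{n-1}).
\]

We show by induction that the second player wins $n$ rounds using displacements in $\cO^n$. She answers the first move with a displacement $(s,0)$, $s\in\cO$. If the first coordinate of the move lies in $\cO$, she chooses $s$ so that exactly one point of the pair has first coordinate in $\cM$. From then on, she matches each coset $C$ of $\cM^n$ with $C+(s,0)$.

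If this translation carries $X_n\cap C$ to $X'_n\cap(C+(s,0))$, she follows it. This is the case for the coset of the first move. Otherwise the two intersections are cylinders over $\epsilon X_{n-1}$ and $\epsilon X'_{n-1}$, in some order. There she shifts the first coordinate by $s$ and uses the rescaled strategy for $n-1$ rounds in the others. All displacements lie in $(s,0)+\epsilon\cO^n$, so pairs over different cosets are compatible too.

Next we show by induction that there is no $\phi\colon\cO^n\to K^n$ such that $\phi-\id$ is contracting and $\phi^{-1}(X_n')=X_n$ or $\phi^{-1}(X_n)=X_n'$. This is clear for $n=0$. For $n\ge1$, both sets are non-empty subsets of $\cO\times\cM^{n-1}$. So $\phi$ would preserve $\cO^n$ and induce a translation of $k^n$ along the first axis. Choose $s\in\cO^\times$ whose residue is not moved to $0$. Let $\psi(y)$ be $\epsilon^{-1}$ times the last $n-1$ coordinates of $\phi(s,\epsilon y)$. Then $\psi$ contradicts the induction hypothesis.
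\end{proof}

\subsection{The shadow in an arbitrary o-minimal field}

The residue field of a model of $T_{\mathrm{convex}}$ is naturally a model of $T$. The following is proved in \cite[Section~4.2]{BWH} for power-bounded $T$ and maps into $\mathrm{RV}^{\mathrm{eq}}$.

\begin{cor}\label{cor:shadow}
Let $K\models T_{\mathrm{convex}}$ and let $\chi$ be any definable map on $K^n$. Then the sets
\[
\Sh_r=\{z\in k^n:\dim\rtsp_{\res^{-1}(z)}(\chi)=r\}
\]
are definable in the o-minimal structure $k$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:RTT}, the set $\res^{-1}(\Sh_r)$ is definable in $K$. By \cite[Theorem~A]{Dri}, the image in $k^n$ of a definable subset of $\cO^n$ is definable in $k$.
\end{proof}

Power-boundedness is still needed for the inequality $\dim\Sh_r\le r$. This is shown by the configuration that Parusi\'nski used against Lipschitz stratifications in exponential structures.

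\begin{exa}\label{exa:exp}
Let $K$ be a proper elementary extension of $\mathbb R_{\exp}$, with $\cO$ the convex hull of $\mathbb R$. Let $\chi$ record membership in the $y$-axis, the plane $z=0$ and the surface $\{x>0,\ z=x^y\}$. We claim that $(0,y_0,0)\in\Sh_0$ for every real $y_0>1$.

Otherwise, some $\chi$-preserving risometry of the infinitesimal neighbourhood moves this point to $(0,y_1,0)$ with $y_1\ne y_0$. Put $x=\exp(-(y_1-y_0)^{-2})$. The image $(x',y',z')$ of $(x,y_0,x^{y_0})$ satisfies $\rv(x')=\rv(x)$ and $|y'-y_1|<|x|$, so $|z'|=|x^{y_1}|$. The distance to the plane is preserved, so also $|z'|=|x^{y_0}|$. But $x^{y_1-y_0}$ is not a unit.
\end{exa}

\section{Mixed characteristic}\label{sec:mixed}

\subsection{Statement of the results}

Now $K$ has characteristic $0$ and $k$ has characteristic $p>0$. By \cite[Section~2.2]{CHRV}, a theory of such fields is $1$-h-minimal if and only if the following holds. Every model with $\cO[1/p]\ne K$, expanded by a predicate for $\cO[1/p]$, is $1$-h-minimal with respect to that valuation ring. We call this valuation \emph{coarse}. It induces the same topology, so the dimension theory of \cite[Proposition~5.3.4]{CHR} is available.

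\begin{thm}\label{thm:fin}
Let $\TT$ be a $1$-h-minimal theory in whose models $\cO/p\cO$ has a fixed finite length $e$. Let $I=\lambda\cM$ with $0\ne\lambda\in\cO$. Suppose that $\lambda$, the ball $B$, the subspace $W$ and the maps $\chi,\chi_1,\chi_2$ (into any sort) are $\emptyset$-definable. Then each of the conditions ``$\chi_1$ and $\chi_2$ are $I$-risometric'' and ``$\chi$ is $(W,I)$-trivial'' is expressed by one sentence in all spherically complete models of $\TT$.
\end{thm}

Adding constants gives the version for families.

\begin{thm}\label{thm:no}
For every $p$, there are a $1$-h-minimal theory of characteristic $(0,p)$ and $\emptyset$-definable sets $X_1,X_2\subseteq\cO$ and $Y\subseteq\cO^2$ with the following property. Neither ``$X_1$ and $X_2$ are risometric on $\cO$'' nor ``$Y$ is $(k\times\{0\})$-riso-trivial on $\cO^2$'' is expressed by one sentence in all spherically complete models.
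\end{thm}

As in \cite{BWH}, theories need not be complete. In both proofs we use that if $K$ is spherically complete, a map $\phi$ from a ball to itself with $\phi-\id$ contracting is onto. This follows from the ultrametric fixed point theorem, in any residue characteristic; see \cite[Section~3.3]{BWH}.

\subsection{Finite ramification}

We treat the graph of a risometry as a subset of a fixed definable set. Fix a subspace $H\subseteq k^N$. Call $w,z\in K^N$ \emph{aligned} if $w=z$ or $\dir(w-z)\subseteq H$. An \emph{$H$-leaf} of a ball $D$ is a maximal subset of $D$ whose points are pairwise aligned. Risometries preserve leaves.

\begin{lem}\label{lem:leaf}
Let $K$ be spherically complete.
\begin{enumerate}
\item If $\pi$ is adapted to $H$, then $\pi$ is isometric on every aligned set $L\subseteq D$, and $L$ is a leaf if and only if $\pi(L)=\pi(D)$.
\item If a leaf meets a subball, the intersection is a leaf of that subball. Replacing these intersections by other leaves, in any family of disjoint subballs, gives a leaf of $D$.
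\item Let $0\in D=D_1\times D_2\subseteq K^d\times K^{N-d}$, let $Z_0\subseteq D_2$, and let $H'$ be the image of $H$ in $k^{N-d}$. Then $D_1\times Z_0$ contains an $H$-leaf of $D$ if and only if $Z_0$ contains an $H'$-leaf of $D_2$.
\end{enumerate}
\end{lem}

\begin{proof}
In suitable coordinates, aligned sets are the graphs of contracting maps $f$ on subsets $A\subseteq\pi(D)$. For $x\in\pi(D)\setminus A$, the balls $B_{<|x-a|}(f(a))$, $a\in A$, form a chain, so $f$ extends to $x$. This gives (1), and (2) follows from (1).

For (3), a shear $(x,y)\mapsto(x-Ay,y)$ with $A$ a matrix over $\cO$ reduces us to $H=U\times H'$. The product of a $U$-leaf and an $H'$-leaf is an $H$-leaf. Conversely, let $\pi_U$ be adapted to $U$. By (1), the points $(x,y)$ of an $H$-leaf with $\pi_Ux=0$ project to an $H'$-leaf.
\end{proof}

Let $\TT$ be as in Theorem~\ref{thm:fin}. Let $S,Z\subseteq K^N$ be $\emptyset$-definable, where $\dim S\le d$ and $Z$ splits no ball disjoint from $S$. Call a closed ball $D$ \emph{$s$-regular}, for $s\ge1$, if the following holds after a translation and a coordinate change in $\GL_N(\cO)$. We have $0\in D=D_1\times D_2$ with $D_1\subseteq K^d$, and $S\cap D$ is the disjoint union of the graphs of contracting maps $f_1,\dots,f_s\colon D_1\to D_2$ such that:
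\begin{enumerate}
\item[(R1)] $|(f_i-f_j)(x)-(f_i-f_j)(0)|<|s!|\cdot|(f_i-f_j)(0)|$ for all $x$ and all $i\ne j$;
\item[(R2)] whether $(x,y)\in D$ lies in $Z$ depends only on the tuple $(\rv(y-f_i(x)))_i$.
\end{enumerate}

\begin{lem}\label{lem:regular}
Being $s$-regular is a first-order condition. There are $m\in\mathbb N$ and a $\emptyset$-definable set $S'$ with $\dim S'<d$ such that the following holds in every model. If a closed ball meets $S$ and its enlargement by the factor $|p|^{-m}$ misses $S'$, then it is $s$-regular for some $s\le m$.
\end{lem}

\begin{proof}
For the first assertion, it suffices to see that the points $f_i(0)$ determine the enumeration of each fiber. Two enumerations satisfying (R1) differ by a permutation $\theta$ of the fiber which changes differences by a relative error less than $|s!|$. If $v=\theta y-y\ne0$, then $|\theta^{j+1}y-\theta^jy-v|<|s!\,v|$ for all $j$. Summing over $0\le j<s!$ gives $|s!\,v|<|s!\,v|$, which is absurd.

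By compactness, the second assertion reduces to the following situation in a sufficiently saturated and homogeneous model. The closed ball $D$ meets $S$, and the union $D^*$ of all its enlargements meets no $\emptyset$-definable set of dimension less than $d$. We must show that $D$ is $s$-regular for some $s$. Note that $D^*$ is a closed ball for the coarse valuation. Apply Theorem~\ref{thm:tstrat} to $S$ and $Z$, for that valuation and without parameters.

We claim that $D^*$ misses $S_{<d}$. Let $w\in D^*$. By the definition of dimension, there is a coordinate projection $\rho$ to $K^d$ such that $\rho(w)$ lies in no $\emptyset$-definable set with empty interior. So $\rho(w)$ is interior to every $\emptyset$-definable set containing it. By saturation and homogeneity, its orbit under the automorphisms of $K$ contains a ball. Automorphisms preserve $\cO[1/p]$, and hence $S_{<d}$. Since $\rho(S_{<d})$ has empty interior, $w\notin S_{<d}$.

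Choose an origin in $D$ and coordinates over $\cO$ in which $W=K^d\times\{0\}$. We get a coarse risometry $\phi$ of $D^*$ which preserves the first $d$ coordinates and makes $S$ and $Z$ invariant under $W$. For dimension reasons, $\phi^{-1}(S\cap D^*)$ consists of finitely many cosets of $W\cap D^*$. Their images under $\phi$ are graphs. Let $f_1,\dots,f_s$ correspond to those which meet $D$. As $\phi$ is a coarse risometry, these maps are contracting and satisfy (R1).

For $x,x'\in D_1$, conjugate the translation by $(x'-x,0)$ with $\phi$. The resulting risometry preserves $Z$ and each graph. It sends $(x,y)$ to a point $(x',y')$ with the same tuple in (R2). Two points over $x'$ with the same tuple are equal or lie in a common ball disjoint from $S$. This proves (R2).
\end{proof}

Fix a $\emptyset$-definable set $G\subseteq K^N$ and a coordinate subspace $H$. Call a ball \emph{good} if it has an $H$-leaf contained in $G$.

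\begin{prop}\label{prop:good}
One formula defines the good closed balls in all spherically complete models of $\TT$.
\end{prop}

\begin{proof}
We show by downward induction on $d$ that there are a $\emptyset$-definable $S$ with $\dim S\le d$ and a formula defining goodness for the closed balls disjoint from $S$. For $d=N$ take $S=K^N$. The case $d=-1$ is the proposition.

Suppose that $S$ is given. Since $\cM$ is principal, open balls of finite radius are closed balls. Let $Z$ be the union of $G\cap S$ and of all balls $B_{<|w-z|}(w)$, with $z\in S$ and $w\notin S$, which miss $S$ and satisfy our formula. These are maximal balls disjoint from $S$. So Lemma~\ref{lem:regular} applies and gives $S'$ and $m$.

Work in a spherically complete model, and let $D$ be $s$-regular. Each point $(x,y)\in D$ has a nearest point in $S$, namely one of the $(x,f_i(x))$. Hence, by Lemma~\ref{lem:leaf}(2), $D$ is good if and only if $Z$ contains a leaf of $D$.

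Put $y_i=f_i(0)$, let $i(y)$ be the least $i$ minimizing $|y-y_i|$, and define
\[
\phi(x,y)=(x,\ y+f_{i(y)}(x)-y_{i(y)}).
\]
If $i(y)\ne i(y')$, then $|y-y'|$ is at least $|y-y_{i(y)}|$ and at least $|y'-y_{i(y')}|$, hence at least $|y_{i(y)}-y_{i(y')}|$. With (R1), this shows that $\phi-\id$ is contracting. So $\phi$ is a risometry of $D$. It maps $(x,y_i)$ to $(x,f_i(x))$. By (R2), $\phi^{-1}(Z\cap D)=D_1\times Z_0$, where $Z_0$ is the fiber of $Z\cap D$ over $0$. By Lemma~\ref{lem:leaf}(3), $D$ is good if and only if $Z_0$ contains an $H'$-leaf of $D_2$.

Let $\pi$ be adapted to $H'$. We claim that such a leaf exists if and only if:
\begin{itemize}
\item[$(*)$] there are pairwise aligned $z_1,\dots,z_s\in D_2$ with $\pi z_i=\pi y_i$ such that every point of $D_2$ aligned with all the $z_i$ lies in $Z_0$.
\end{itemize}
Given $(*)$, take any leaf through the $z_i$. Conversely, given a leaf $L\subseteq Z_0$, choose the $z_i$ in $L$. Let $y$ be aligned with all $z_i$ and distinct from them. Let $\beta$ be the open ball around $y$ of radius $\min_i|y-z_i|$. Its points are aligned with the $z_i$ and distinct from them, so $\beta$ contains no $y_i$. By (R2), $Z_0$ does not split $\beta$. The point of $L$ over $\pi y$ lies in $\beta$, so $y\in Z_0$. This proves the claim.

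Since $(*)$ is first-order, goodness is now definable for all closed balls whose enlargement by $|p|^{-m}$ misses $S'$. By Lemma~\ref{lem:leaf}(2), a closed ball is good if and only if it has a point $z$ such that every maximal proper subball containing a point aligned with $z$ is good. Applying this $em$ times defines goodness for all closed balls which miss $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
We may name a point of $B$ and quantify over it afterwards, so assume $0\in B$. Let $H=k^n\times\{0\}\subseteq k^{2n}$ and
\[
G=\{(x,y): x\in B,\ x+\lambda y\in B,\ \chi_1(x)=\chi_2(x+\lambda y)\}.
\]
Since surjectivity is automatic, $\id+\lambda f$ is an $I$-risometry from $\chi_1$ to $\chi_2$ exactly when $f\colon B\to K^n$ is contracting with graph in $G$. Such an $f$ exists if and only if some ball $D=B\times(y_0+B)$ is good. By Lemma~\ref{lem:leaf}(2), $D$ is good if and only if there is $z\in G\cap D$ such that $B_{<|w-z|}(w)$ is good for every $w\in D\setminus\{z\}$ aligned with $z$. This is first-order by Proposition~\ref{prop:good}.

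For triviality, choose coordinates with $W=K^d\times\{0\}$ and put $\chi_0(x,y)=\chi(0,y)$. It suffices to show that a $(W,I)$-trivial $\chi$ is $I$-risometric to $\chi_0$. Let $\chi\circ\phi$ be $W$-translation invariant, and let $\psi(y)$ be the second component of $\phi^{-1}(0,y)$. Then $\psi$ is an $I$-risometry, again by automatic surjectivity, and $\chi_0=\chi\circ\phi\circ(\id\times\psi)$.
\end{proof}

\subsection{A counterexample with infinite ramification}

The idea is that risometries can count modulo $p$, while first-order sentences cannot. The second half is a valued field version of the quantifier collapse of Benedikt and Libkin \cite{BL}. Circuits below have negations and unbounded conjunctions and disjunctions.

\begin{lem}\label{lem:circuit}
Let $K$ be an algebraically closed valued field, and let $\psi$ be a sentence in the language of valued fields with two more unary predicates. There is $c$ such that the following holds for every finite $P\subseteq K$ with $\#P\ge2$ and every non-zero $\eta\in P$. As a function of $A_1,A_2\subseteq P$, the truth value of $\psi$ in $(K,A_1+\eta\cM,A_2+\eta\cM)$ is computed by a circuit of depth at most $c$ and size at most $(\#P)^c$.
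\end{lem}

\begin{proof}
We first prove the following for each finite set $\Delta$ of valued field formulas $\theta(\bar x,y;\bar z)$.
\begin{itemize}
\item[$(\dagger)$] For each $\bar a$, the set of $\Delta$-types over $P$ of the tuples $\bar ab$, $b\in K$, has size polynomial in $\#P$. It is determined by the $\Delta'$-type of $\bar a$ over $P$. The polynomial and the finite set $\Delta'$ depend only on $\Delta$.
\end{itemize}
A \emph{disc} is a point, an open or closed ball, or $K$. Every definable subset of $K$ is a Boolean combination of discs \cite{Hol}. Two discs are nested or disjoint, and no disc is a finite union of smaller ones. So each definable subset is uniquely a symmetric difference of distinct discs, its \emph{constituents}. By compactness, the instances $\theta(\bar a,K;\bar z)$ have at most $s$ constituents, for some $s$, and these are uniformly definable.

Add $y=y$ to $\Delta$, and consider the instances with $\bar z$ from $P$. Each constituent $\beta$ has a generic type, in which an instance holds if and only if an odd number of its constituents contain $\beta$. These types are realized. Conversely, each $b$ realizes the generic type of the smallest constituent containing it. So the set in $(\dagger)$ is a union, indexed by the instances, of sets of at most $s$ types. A set of at most $s$ types is determined by its restrictions to all $s$-tuples of instances. These restrictions are described by finitely many formulas in $\bar a$ with parameters from $P$. This proves $(\dagger)$.

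Now let $\theta(\bar x)$ be a formula with the new predicates. By induction on $\theta$, the Boolean function of $(A_1,A_2)$ given by $\theta(\bar a)$ depends only on the $\Delta$-type of $\bar a$ over $P$, for some finite $\Delta$, and has circuits of bounded depth and polynomial size. Indeed, the $i$-th predicate applied to a term $f(\bar a)$ is the disjunction of the conditions $b\in A_i$, over those $b\in P$ with $|f(\bar a)-b|<|\eta|$. The other atomic formulas and the connectives are clear. By $(\dagger)$, an existential quantifier is a disjunction of polynomial size, determined by a $\Delta'$-type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Take the theory of algebraically closed valued fields of characteristic $(0,p)$ with predicates $X_1,X_2\subseteq\cO$ satisfying $X_i+p\cO=X_i$. The sets $\cO,X_1,X_2$ are unions of fibers of the coarse leading term map. Henselian fields of equi-characteristic $0$ are $1$-h-minimal, and they remain so after adding such predicates \cite[Section~6 and Theorem~4.1.19]{CHR}. So our theory is $1$-h-minimal.

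Fix a spherically complete algebraically closed $K$ of characteristic $(0,p)$, and let $0\ne\epsilon\in\cM$. We use a construction in the spirit of \cite{CFI}. For $a\in\mathbb F_p^{2^h}$, define $Q_h(a)\subseteq\cO$ recursively. If $a\in\mathbb F_p$ is represented by $\tilde a\in\{0,\dots,p-1\}$, put $Q_0(a)=\{0,\dots,\tilde a\}+\cM$. With $e_1$ the first basis vector, put
\[
Q_{h+1}(a,b)=\bigcup_{i=0}^{p-1}\bigl(i+\epsilon^2Q_h(a+ie_1)\bigr)\cup\bigl(i+\epsilon+\epsilon^2Q_h(b-ie_1)\bigr).
\]
Write $\Sigma a$ for the sum of the coordinates of $a$.

\emph{Claim: $Q_h(a)$ and $Q_h(a')$ are risometric on $\cO$ if and only if $\Sigma a=\Sigma a'$.}

For $h=0$, count residue classes. A risometry from $Q_{h+1}(a,b)$ to $Q_{h+1}(a',b')$ maps $\cM$ to some $j+\cM$ with $0\le j<p$. It matches the two occupied closed subballs of radius $|\epsilon|^2$ in some order. By induction, $(\Sigma a,\Sigma b)$ is a permutation of $(\Sigma a'+j,\Sigma b'-j)$, so the totals agree. Conversely, if the totals agree, put $j=\Sigma a-\Sigma a'$. Shift all residue classes by $j$, using translations which match the representatives $0,\dots,p-1$. On the occupied subballs of radius $|\epsilon|^2$, replace these translations by the risometries given by induction. This proves the claim.

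Given $h$, choose $\epsilon$ with $|p|<|\epsilon|^{2h}$, and put $\eta=\epsilon^{2h}$. Then $Q_h(a)=A(a)+\eta\cM$ is invariant under $p\cO$. Here $A(a)$ is a subset of a fixed set of $p(2p)^h$ points, and whether a given point lies in $A(a)$ depends on one coordinate of $a$. Suppose that a sentence expresses that $X_1$ and $X_2$ are risometric. Apply Lemma~\ref{lem:circuit} with $X_1=Q_h(a)$ and $X_2=Q_h(0)$, for $a\in\{0,1\}^{2^h}$. We get circuits of bounded depth and of size polynomial in $2^h$ which decide whether the number of ones in $a$ is divisible by $p$. No such circuits exist \cite{Smo}.

Finally, put $Y=(\cM\times pX_1)\cup(\cO^\times\times pX_2)$. It suffices to show that $Y$ is $(k\times\{0\})$-riso-trivial if and only if $X_1$ and $X_2$ are risometric. Suppose that a risometry $\psi$ carries $X_1$ to $X_2$. Use $(x,y)\mapsto(x,p\psi(y/p))$ on $\cO^\times\times p\cO$ and the identity elsewhere. This is a risometry carrying $\cO\times pX_1$ to $Y$.

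Conversely, let $Y$ be riso-trivial in that direction. After composing with a linear risometry, we have a risometry $\phi$ with $\phi^{-1}(Y)=\cO\times F$. For $x=0$ and $x=1$, the second component of $\phi^{-1}(x,\cdot)$ is a risometry of $\cO$. These two maps carry $pX_1$ and $pX_2$, respectively, to $F$. So $pX_1$ and $pX_2$ are risometric. Unless both are empty, the risometry preserves $p\cO$, and we rescale it.
\end{proof}

\end{document}
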